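\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\caK}{\mathcal K}
\newcommand{\caP}{\mathcal P}
\newcommand{\caQ}{\mathcal Q}
\newcommand{\caT}{\mathcal T}
\newcommand{\Mor}{\mathrm{Mor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Forward dualities in population genetics: the Moran model
with selection and its dual diffusion.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carinci, Giardin\`a, Giberti and Redig found a duality between the neutral
Wright-Fisher diffusion and the neutral Moran model with symmetric
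parent-independent mutation. We extend it to genic selection of any strength and
to arbitrary mutation, keeping the population size $N$ fixed. The dual diffusion
has the classical drift. In the weak selection scaling its noise differs from the
classical one by an explicit term of order $1/N$, without which no non-constant
polynomial duality exists.

Started from a multinomial law, the Moran model is at all times an exact sample
from this diffusion, and we characterize the replacement rates with this property.
For fecundity selection and parent-independent mutation the duality function is an
explicit product. We determine all Moran models with positive rates and $N\ge3$
that have a duality function of this type.
\end{abstract}

\section{Introduction}

Duality turns a question about one Markov process into a question about another,
often with a much smaller state space. In population genetics the second process
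usually follows ancestral lines backwards in time. Carinci, Giardin\`a, Giberti
and Redig \cite[Theorem 5.1]{cggr} found a duality in which both processes run
forwards. For $d$ neutral types with symmetric parent-independent mutation, the
Wright-Fisher diffusion is dual to the Moran model with $N$ individuals, with
duality function $\prod_i x_i^{k_i}/\Gamma(\alpha+k_i)$.

That result comes from the $SU(1,1)$ duality between the Brownian energy process
and the symmetric inclusion process \cite{gkrv}. It extends to general
parent-independent mutation and to symmetric weights on pairs of types, see
\cite[Section 3.4]{ssv} and \cite{kppr}. The symmetry of the weights means that
there is no selection. For the asymmetric Brownian energy process, too, the dual
particle system is symmetric \cite{ccf}.

In the presence of selection, the known duals of the diffusion have a varying
number of particles. This is the case for the ancestral selection graph \cite{kn},
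the birth-death dual of Barbour, Ethier and Griffiths \cite{beg}, and the Bernstein
duals \cite{chs,hummel}. The closest recent result is the gamma duality of Sant,
Jenkins and Ruggiero \cite{sjr}. For genic selection and parent-independent
mutation they obtain a birth-death dual on $\N_0^d$ with explicit rates. The Moran
model with selection has an ancestral dual of its own \cite{eg}. None of these
dualities connects it to a diffusion.

In this paper we establish that connection. We consider the Moran model in which an
individual of type $i$ is replaced by one of type $j$ at total rate
$k_i(r_{ij}k_j+q_{ij})$. The matrix $q$ describes mutation, and the asymmetry of
$r$ describes selection. The basic example is fecundity selection, $r_{ij}=w_j$,
with parent-independent mutation, $q_{ij}=\theta_j$. For all $w_j>0$ and
$\theta_j\ge0$, this model is dual to an explicit diffusion on the simplex, with
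duality function
\begin{equation}\label{Dintro}
D(x,k)=\prod_{i=1}^d\frac{(x_i/w_i)^{k_i}}{\Gamma(k_i+\theta_i/w_i)}\;.
\end{equation}
The theorem of \cite{cggr} is the case $w_j=1/2$, $\theta_j=\theta/(d-1)$.

In general the answer depends on a positivity condition on $r$, which we call
admissibility and which involves neither $N$ nor $q$. It holds for fecundity and
viability selection of any strength. It also holds whenever
$\max r_{ij}\le(2e^2-1)\min r_{ij}$, and this is the best constant independent of
$d$. We prove the following.
\begin{enumerate}
\item For every mutation matrix, the Moran model is an exact sample from a
diffusion if and only if $r$ is admissible. It is then dual to this diffusion, with
a polynomial duality function of full rank (Theorem \ref{general}).
\item For positive rates and $N\ge3$, the Moran model is dual to some diffusion on
the simplex with a function $h(x)c(k)\prod_ix_i^{k_i}$ if and only if $r$ is
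admissible and $q_{ij}/r_{ij}$ does not depend on $i$ (Theorems \ref{product},
\ref{nonrev} and \ref{converse}).
\end{enumerate}
One might hope to keep the classical diffusion with selection unchanged. With
polynomial duality functions this is impossible (Proposition \ref{nogo}). We make
no claim about arbitrary duality functions for that diffusion.

The idea of the proof is simple. A change of representation turns the Moran
generator into a second order operator, which is not a Markov generator when $r$ is
asymmetric. However, only its action on homogeneous polynomials of degree $N$
matters. On these, Euler's identity converts a part of the second order term into a
drift. This drift is the selection term, and what remains of the second order term
is non-negative exactly when $r$ is admissible.

Several ingredients have a history. Houchmandzadeh and Vallade \cite{hv} derived an
exact second order equation for the generating function of the two-type Moran model
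with selection. Differential operators preserving one space of polynomials are
called quasi-exactly solvable \cite{turbiner}. Writing a many-particle evolution as
an average of product states is the idea behind the Poisson representation
\cite{gc} and the stochastic Hartree method \cite{ccd}, where the parameters are in
general complex. The noise that we find for fecundity selection is that of
Gillespie's model with type-dependent offspring variance \cite{gillespie}, see also
\cite{bcd}. There it arises as a large population limit, whereas here it is exact
for finite $N$. Factorized duality functions of symmetric particle systems are
classified in \cite{rs}.

Section \ref{setting} fixes the setting. In Section \ref{models} we introduce the
generators and study admissibility. Section \ref{heis} uses the Heisenberg algebra
to treat arbitrary mutation. In Section \ref{su} we use $SU(1,1)$ to obtain the
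product dualities, show that their hypotheses are necessary, and give examples.

\section{General setting}\label{setting}

\subsection{State spaces and operators}

Throughout, $d\ge2$ and $N\ge2$. We put
\[
\Delta=\Big\{x\in[0,\infty)^d:\sum_ix_i=1\Big\},\qquad
\Omega_N=\Big\{k\in\N_0^d:\sum_ik_i=N\Big\},
\]
and $V=\{y\in\R^d:\sum_iy_i=0\}$. The points of $\Delta$ with positive coordinates
form the set $\Delta^\circ$. We write $e_i$ for the unit vectors,
$\partial_i=\partial/\partial x_i$, $x^k=\prod_ix_i^{k_i}$ and $k!=\prod_ik_i!$.
The Hessian of $f$, as a bilinear form, is $\nabla^2f[\cdot,\cdot]$.

Let $\caP_N$ be the space of polynomials of degree at most $N$ on $\Delta$. Each of
them has a unique extension to a homogeneous polynomial of degree $N$ on $\R^d$.
The multinomial probabilities
\[
\Lambda(x,k)=\frac{N!}{k!}\,x^k,\qquad k\in\Omega_N,
\]
are therefore a basis of $\caP_N$. We write $\Lambda f(x)=\sum_k\Lambda(x,k)f(k)$.

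\begin{definition}
A \emph{diffusion operator} is an operator on $C^2(\Delta)$ of the form
\[
G=\sum_{m,n}A_{mn}(x)\partial_m\partial_n+\sum_mB_m(x)\partial_m
\]
that satisfies the maximum principle: $Gf(x)\le0$ whenever $f$ attains its maximum
over $\Delta$ at $x$. The coefficients are continuous, $A(x)$ is symmetric with
range in $V$, and $B(x)\in V$.
\end{definition}

For $\xi\in\R^d$ and $F(z)=(\xi\cdot(z-x))^2$ we have
\begin{equation}\label{test}
GF(x)=2\,\xi\cdot A(x)\xi\;.
\end{equation}
Hence $A(x)$ is positive semi-definite, and $G$ is determined by its action on
$\caP_2$.

On a compact space, the martingale problem for a densely defined operator that
satisfies the maximum principle and annihilates constants has a solution from every
starting point, and solutions can be selected so as to form a strong Markov process
\cite[Theorems 4.5.4 and 4.5.19]{ek}. For a diffusion operator we have
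$G|\cdot-z|^2\le C$ and $G|\cdot-z|^4\le C|\cdot-z|^2$, uniformly in $z\in\Delta$.
Thus every solution satisfies $\E|X_t-X_s|^4\le C^2(t-s)^2$ and has continuous
paths. We call any such strong Markov process a \emph{diffusion with generator
$G$}. All identities below hold for every solution, so uniqueness is not needed.

\subsection{Duality and sampling}

Let $K_t$ be a Markov chain on $\Omega_N$ with generator matrix $L$.

\begin{definition}
A diffusion operator $G$ is \emph{dual} to $L$ with duality function $D$ if
$D(\cdot,k)\in C^2(\Delta)$ and
\begin{equation}\label{dual}
GD(\cdot,k)(x)=LD(x,\cdot)(k)\qquad\text{for all }x,k.
\end{equation}
The chain is an \emph{exact sample} from $G$ if $G\Lambda f=\Lambda Lf$ for all
$f:\Omega_N\to\R$.
\end{definition}

These two relations are equivalent, respectively, to
\begin{align}
\E_xD(X_t,k)&=\E_kD(x,K_t),\label{dualproc}\\
\E_x\Lambda(X_t,k)&=\sum_l\Lambda(x,l)\,\pee_l(K_t=k),\label{sampleproc}
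\end{align}
for all $x,k$ and $t\ge0$. Indeed, by the martingale problem the two sides of each
identity solve the same finite linear system of differential equations, with the
same initial value. The converse follows by differentiating at $t=0$. Identity
\eqref{sampleproc} says that if $K_0$ is a sample of size $N$ from $x$, then $K_t$
is distributed as a sample of size $N$ from $X_t$.

\section{Population dynamics with selection}\label{models}

\subsection{The generators}

Let $r=(r_{ij})_{i\ne j}$ and $q=(q_{ij})_{i\ne j}$ have non-negative entries.

\begin{definition}
The Moran model $\Mor(N,r,q)$ is the Markov chain on $\Omega_N$ with generator
\begin{equation}\label{moran}
Lf(k)=\sum_{i\ne j}k_i\,(r_{ij}k_j+q_{ij})\,\big(f(k-e_i+e_j)-f(k)\big).
\end{equation}
\end{definition}

\begin{definition}
The associated Wright-Fisher operator is
\begin{align}
G_{N,r,q}f(x)={}&\sum_{i\ne j}r_{ij}x_ix_j\,\nabla^2f(x)[e_j-x,\,e_j-e_i]\nonumber\\
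&+\sum_{i\ne j}x_i\big((N-1)r_{ij}x_j+q_{ij}\big)(\partial_j-\partial_i)f(x).
\label{G}
\end{align}
\end{definition}

For fecundity selection, $r_{ij}=w_j$, the identity $\sum_ix_i(e_j-e_i)=e_j-x$ gives
\begin{align}
G_{N,r,q}f={}&\sum_jw_jx_j\,\nabla^2f[e_j-x,e_j-x]
+(N-1)\sum_jx_j(w_j-w\cdot x)\partial_jf\nonumber\\
&+\sum_{i\ne j}q_{ij}x_i(\partial_j-\partial_i)f.\label{Gfec}
\end{align}
The classical generator with genic selection $\sigma\in\R^d$ is
\begin{equation}\label{WF}
\mathcal L_{\sigma,q}=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j
+\sum_jx_j(\sigma_j-\sigma\cdot x)\partial_j
+\sum_{i\ne j}q_{ij}x_i(\partial_j-\partial_i).
\end{equation}
With $w_j=\frac12+\frac{\sigma_j}{N-1}$ the two operators have the same drift, and
\begin{equation}\label{correction}
G_{N,r,q}f=\mathcal L_{\sigma,q}f
+\frac1{N-1}\sum_j\sigma_jx_j\,\nabla^2f[e_j-x,e_j-x].
\end{equation}
In particular they coincide in the neutral case $\sigma=0$.

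\begin{definition}
The matrix $r$ is \emph{admissible} if
\[
\caQ_r(x,y):=\sum_{i\ne j}r_{ij}\Big(\frac{x_i}{x_j}\,y_j^2-y_iy_j\Big)\ge0
\qquad\text{for all }x\in(0,\infty)^d,\ y\in V.
\]
\end{definition}

By homogeneity it is enough to test $x\in\Delta^\circ$. Let $A_r(x)$ be the
symmetric matrix of the second order part of \eqref{G}. For $x\in\Delta^\circ$ and
$y_j=x_j(\xi_j-\xi\cdot x)$ we have
\begin{equation}\label{symbol}
\xi\cdot A_r(x)\xi
=\sum_{i\ne j}r_{ij}x_ix_j(\xi_j-\xi\cdot x)(\xi_j-\xi_i)=\caQ_r(x,y).
\end{equation}
The map $\xi\mapsto y$ sends $\R^d$ onto $V$. By continuity, $r$ is therefore
admissible if and only if $A_r(x)$ is positive semi-definite for all $x\in\Delta$.

\begin{proposition}\label{maxprinc}
If $r$ is admissible, then $G_{N,r,q}$ is a diffusion operator.
\end{proposition}

\begin{proof}
Let $f$ attain its maximum at $x$, and let $V_x$ be the space of those $y\in V$
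with $y_i=0$ whenever $x_i=0$. On $V_x$ the gradient of $f$ vanishes and its Hessian
is non-positive. If $x_ix_j>0$, then $e_j-x$ and $e_j-e_i$ belong to $V_x$. So the
positive semi-definite matrix $A_r(x)$ has its range in $V_x$, and the first sum in
\eqref{G} is non-positive. The second sum is a non-negative combination of
derivatives $(\partial_j-\partial_i)f(x)$ with $x_i>0$. These are non-positive,
because $e_j-e_i$ points into $\Delta$.
\end{proof}

\begin{remark}
In the two standard cases the diffusion is unique. For viability selection,
$r_{ij}=v_i>0$, we have $\caQ_r=(v\cdot x)\sum_jy_j^2/x_j$. The process is then a
time change of a diffusion with the classical noise and a smooth drift, which is
unique by \cite[Theorem 8.2.8]{ek}. For $r_{ij}=w_j>0$, the change of coordinates
$\tilde x_i\propto x_i/w_i$ on $\Delta$ leaves $y$ unchanged and gives
$\caQ_r=(w\cdot\tilde x)\sum_jy_j^2/\tilde x_j$, so the same argument applies. We do
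not claim uniqueness for every admissible $r$.
\end{remark}

\subsection{Admissible matrices}

\begin{proposition}\label{adm}
\leavevmode
\begin{enumerate}
\item The admissible matrices form a convex cone, which is invariant under
transposition.
\item Every symmetric $r$ is admissible.
\item If $r_{ij}+r_{ji}=s_i+s_j$ for some $s_1,\dots,s_d\ge0$, then $r$ is
admissible. This covers $r_{ij}=v_i+w_j$ with $v,w\ge0$, every $r$ for which
$r_{ij}+r_{ji}$ is constant, and every $r$ when $d=2$.
\item Let $d\ge3$ and
\[
R_d=2\Big(\frac{d+2}{d-2}\Big)^{d/2}-1 .
\]
If $\max r_{ij}\le R_d\min r_{ij}$, then $r$ is admissible. For even $d$, no larger
constant has this property. As $d\to\infty$, $R_d$ decreases to $2e^2-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The form $\caQ_r$ is linear in $r$. If all $y_i\ne0$, then
$\caQ_{r^T}(x,y)=\caQ_r(x',y)$ with $x_i'=y_i^2/x_i$. Such $y$ are dense in $V$,
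which proves item 1. For symmetric $r$,
\[
\caQ_r(x,y)=\sum_{i<j}r_{ij}x_ix_j\Big(\frac{y_i}{x_i}-\frac{y_j}{x_j}\Big)^2\ge0 .
\]
In item 3 we have $\sum_{i\ne j}r_{ij}y_iy_j=-\sum_is_iy_i^2\le0$ on $V$, and so
$\caQ_r\ge0$.

For item 4, fix $R>1$, $x\in\Delta^\circ$ and $y\in V\setminus\{0\}$, and put
$\xi_j=y_j/x_j$ and $\varepsilon=1/(R-1)$. We minimize
$\caQ_r=\sum_{i\ne j}r_{ij}x_ix_j\xi_j(\xi_j-\xi_i)$ over $1\le r_{ij}\le R$. For
$r\equiv1$ its value is $\sum_jx_j\xi_j^2$. The term $(i,j)$ is negative exactly
when $\xi_i\xi_j>0$ and $|\xi_i|>|\xi_j|$. The minimum is attained by taking
$r_{ij}=R$ for these pairs and $r_{ij}=1$ for the others.

Consider the groups $I_\pm=\{j:\pm y_j>0\}$. The sum of the $|y_j|$ has the same
value $m>0$ in both. Within one group, label the indices $1,2,\dots$ so that
$|\xi_j|$ is non-increasing, and let $p_0=0$ and $p_j=x_1+\dots+x_j$. The negative
terms of this group have total size
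\[
\sum_{i<j}x_ix_j|\xi_j|\big(|\xi_i|-|\xi_j|\big)
=\frac{m^2}2-\sum_j\frac{p_{j-1}+p_j}2\,x_j\xi_j^2 .
\]
In each group define
\[
\tau_j=\log\frac{\varepsilon+p_j}{\varepsilon+p_{j-1}},\qquad
t_j=\frac{x_j}{\varepsilon+(p_{j-1}+p_j)/2}=2\tanh\frac{\tau_j}2 .
\]
Summing over $I_+\cup I_-$ and using the Cauchy-Schwarz inequality, we get
\begin{equation}\label{cs}
\varepsilon\min_r\caQ_r(x,y)=\sum_j\frac{y_j^2}{t_j}-m^2
\ge m^2\Big(\frac4{\sum_jt_j}-1\Big).
\end{equation}
The $\tau_j$ telescope in each group, and the two groups have total mass at most
one. By concavity of the logarithm,
$\sum_j\tau_j\le2\log(1+\frac1{2\varepsilon})=2\log\frac{R+1}2$. There are at most
$d$ terms, so concavity of $\tanh$ on $[0,\infty)$ gives
\begin{equation}\label{jensen}
\sum_jt_j\le2d\tanh\Big(\frac1d\log\frac{R+1}2\Big).
\end{equation}
The right side is strictly increasing in $R$ and equals $4$ at $R=R_d$. This proves
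admissibility.

Now let $d$ be even and $R>R_d$. Take two groups of $d/2$ indices, with $y_j=1$ on
the first and $y_j=-1$ on the second. In each group choose $x$ by
$\varepsilon+p_j=\varepsilon\big(\frac{R+1}2\big)^{2j/d}$. Each group then has mass
$1/2$, the numbers $|\xi_j|=1/x_j$ decrease, and all $\tau_j$ are equal. Hence
equality holds in \eqref{cs} and \eqref{jensen}, and the minimum is negative.
Finally, $\log\frac{R_d+1}2=d\operatorname{artanh}(2/d)$ decreases to $2$.
\end{proof}

\section{Heisenberg algebra and duality for arbitrary mutation}\label{heis}

On finitely supported functions on $\N_0^d$ consider the operators
\[
a_if(k)=k_if(k-e_i),\qquad a_i^\dagger f(k)=f(k+e_i),
\]
and the transform $\caT f(x)=\sum_kf(k)x^k/k!$. They satisfy
\[
\caT a_i=x_i\caT,\qquad \caT a_i^\dagger=\partial_i\caT .
\]
The Moran generator \eqref{moran} equals
$\sum_{i\ne j}a_i(r_{ij}a_ja_j^\dagger+q_{ij})(a_j^\dagger-a_i^\dagger)$. Therefore
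$\caT L=\mathbf L_{r,q}\caT$, where
\begin{equation}\label{boldL}
\mathbf L_{r,q}=\sum_{i\ne j}x_i\,(r_{ij}x_j\partial_j+q_{ij})(\partial_j-\partial_i).
\end{equation}
Unless $r$ is symmetric, this is not a Markov generator on $(0,\infty)^d$. Indeed,
its principal symbol at $\xi_j=1+t\eta_j$ is
$t\sum_{i\ne j}r_{ij}x_ix_j(\eta_j-\eta_i)+O(t^2)$, which changes sign for suitable
$x$ and $\eta$. Fixing the degree removes this difficulty.

\begin{proposition}\label{euler}
For all $r,q$ and every homogeneous polynomial $F$ of degree $N$, we have
$\mathbf L_{r,q}F=G_{N,r,q}F$ on $\Delta$. Consequently
\begin{equation}\label{intertw}
G_{N,r,q}\,\Lambda f=\Lambda Lf\qquad\text{for all }f:\Omega_N\to\R .
\end{equation}
\end{proposition}

\begin{proof}
The polynomial $(\partial_j-\partial_i)F$ is homogeneous of degree $N-1$. Euler's
identity gives $\nabla^2F[x,e_j-e_i]=(N-1)(\partial_j-\partial_i)F$, and hence
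\[
\partial_j(\partial_j-\partial_i)F
=\nabla^2F[e_j-x,e_j-e_i]+(N-1)(\partial_j-\partial_i)F .
\]
Inserting this in \eqref{boldL} gives \eqref{G}. For $f$ supported on $\Omega_N$,
the polynomial $\Lambda f=N!\,\caT f$ is homogeneous of degree $N$, so
\eqref{intertw} follows.
\end{proof}

By a \emph{multinomial mixture} we mean a law $\int_\Delta\Lambda(x,\cdot)\mu(dx)$,
with $\mu$ a probability measure.

\begin{theorem}\label{general}
For every $N\ge2$ and every mutation matrix $q$, the following are equivalent.
\begin{enumerate}
\item[(a)] The matrix $r$ is admissible.
\item[(b)] $\Mor(N,r,q)$ is an exact sample from some diffusion operator.
\item[(c)] Whenever the law of $K_0$ is a multinomial mixture, so is the law of
$K_t$ for all $t\ge0$.
\end{enumerate}
In that case the operator in (b) is unique and equals $G_{N,r,q}$. Moreover, the
diffusion with generator $G_{N,r,q}$ is dual to $\Mor(N,r,q)$, with a duality
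function $D$ such that $\{D(\cdot,k):k\in\Omega_N\}$ is a basis of $\caP_N$.
\end{theorem}

\begin{proof}
Propositions \ref{maxprinc} and \ref{euler} show that (a) implies (b), and
\eqref{sampleproc} shows that (b) implies (c).

Assume (c), and fix $x\in\Delta$ and $\xi\in\R^d$. The function
$F(z)=(\xi\cdot(z-x))^2$ lies in $\caP_N$, so $F=\Lambda f$ for some $f$. Let
$\varphi(t)=(\Lambda e^{tL}f)(x)$ be the mean of $f(K_t)$ when $K_0$ has law
$\Lambda(x,\cdot)$. By (c), $\varphi(t)=\int F\,d\mu_t\ge0$ for some probability
measure $\mu_t$, while $\varphi(0)=F(x)=0$. By \eqref{intertw} and the computation
\eqref{test},
\[
0\le\varphi'(0)=G_{N,r,q}F(x)=2\,\xi\cdot A_r(x)\xi .
\]
This proves (a). An operator as in (b) agrees with $G_{N,r,q}$ on
$\caP_N\supset\caP_2$, so it is equal to $G_{N,r,q}$.

For the last statement, write $D(x,k)=\sum_l\Lambda(x,l)S(l,k)$ with a matrix $S$.
By \eqref{intertw}, the duality \eqref{dual} is equivalent to $LS=SL^T$. A real
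square matrix is similar to its transpose \cite{tz}, so there is an invertible
solution $S$.
\end{proof}

The proof that (c) implies (a) is the usual test for a semigroup to preserve a cone
\cite{sv}. Similarity to the transpose is used for self-duality in
\cite[Section 2.3]{cggr}.

\begin{remark}
By Proposition \ref{adm}, the theorem applies to fecundity and viability selection
of any strength. For $r\equiv1/2$ it gives a duality between the classical neutral
diffusion and the Moran model, for every mutation matrix. The function $D$ is
obtained by solving a linear system and is not explicit in general. We next
determine when it can be taken in product form.
\end{remark}

\section{$SU(1,1)$ algebra and product dualities}\label{su}

Fix $\alpha_1,\dots,\alpha_d\ge0$. Following \cite{gkrv,cggr}, we use the
representations
\[
\caK_i^+=x_i,\qquad \caK_i^-=x_i\partial_i^2+\alpha_i\partial_i,\qquad
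\caK_i^0=x_i\partial_i+\frac{\alpha_i}2
\]
and the function
\[
g(x,k)=\prod_{i=1}^d\frac{x_i^{k_i}}{\Gamma(\alpha_i+k_i)},
\]
with $1/\Gamma(0)=0$. From $1/\Gamma(s)=s/\Gamma(s+1)$ we get
\begin{align*}
\caK_i^+g(\cdot,k)&=(\alpha_i+k_i)\,g(\cdot,k+e_i),\\
\caK_i^-g(\cdot,k)&=k_i\,g(\cdot,k-e_i),\\
\caK_i^0g(\cdot,k)&=(k_i+\alpha_i/2)\,g(\cdot,k).
\end{align*}
If $q_{ij}=r_{ij}\alpha_j$, the operator \eqref{boldL} is
\[
\mathbf L_{r,q}=\sum_{i\ne j}r_{ij}\Big(\caK_i^+\caK_j^-
-\big(\caK_i^0-\tfrac{\alpha_i}2\big)\big(\caK_j^0+\tfrac{\alpha_j}2\big)\Big).
\]
Apply it to $g(\cdot,k)$ with $k\in\Omega_N$, exchange $i$ and $j$ in the first
term, and use Proposition \ref{euler}. This gives, on $\Delta$,
\begin{equation}\label{key}
G_{N,r,q}\,g(\cdot,k)=\sum_{i\ne j}k_i(k_j+\alpha_j)
\big(r_{ji}\,g(\cdot,k-e_i+e_j)-r_{ij}\,g(\cdot,k)\big).
\end{equation}

\subsection{Duality between the diffusion and the Moran model with selection}

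\begin{theorem}\label{product}
Let $r$ be admissible, with $\lambda_ir_{ij}=\lambda_jr_{ji}$ for some
$\lambda\in(0,\infty)^d$. Let $q_{ij}=r_{ij}\alpha_j$ with $\alpha_j\ge0$. Then the
diffusion with generator $G_{N,r,q}$ and the Moran model $\Mor(N,r,q)$ are dual with
duality function
\[
D(x,k)=\prod_{i=1}^d\frac{(x_i/\lambda_i)^{k_i}}{\Gamma(\alpha_i+k_i)}\;.
\]
\end{theorem}

\begin{proof}
Multiply \eqref{key} by $\lambda^{-k}$. Since
\[
r_{ji}\,\lambda^{-k}g(x,k-e_i+e_j)
=r_{ji}\frac{\lambda_j}{\lambda_i}D(x,k-e_i+e_j)=r_{ij}D(x,k-e_i+e_j),
\]
the right side becomes $LD(x,\cdot)(k)$.
\end{proof}

\begin{corollary}\label{fec}
Let $w_j>0$ and $\theta_j\ge0$ be arbitrary. The Moran model with rates
$k_i(w_jk_j+\theta_j)$ is dual, with duality function \eqref{Dintro}, to the
diffusion with generator \eqref{Gfec} and $q_{ij}=\theta_j$.
\end{corollary}

\begin{proof}
The matrix $r_{ij}=w_j$ is admissible by Proposition \ref{adm}. Take
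$\lambda_j=w_j$ and $\alpha_j=\theta_j/w_j$.
\end{proof}

\begin{remark}
Viability selection, $r_{ij}=v_i>0$, corresponds to $\lambda_i=1/v_i$. For symmetric
$r$ the operator \eqref{G} does not depend on $N$. It generates the Brownian energy
process, and we recover its duality with the inclusion process. When $\alpha_i=0$,
the theorem needs no limiting procedure, but $D$ then vanishes on the states with
$k_i=0$.
\end{remark}

\subsection{Rates without detailed balance}

Cyclic contests such as rock-paper-scissors do not satisfy
$\lambda_ir_{ij}=\lambda_jr_{ji}$. The product duality survives after normalization
by a function of $x$.

\begin{theorem}\label{nonrev}
Let $r$ be admissible and irreducible, and let $q_{ij}=r_{ij}\alpha_j$ with all
$\alpha_j>0$. Let $\pi$ be the stationary law of $\Mor(N,r,q)$, and put
\[
H(x)=\sum_k\pi(k)g(x,k),\qquad q'_{ij}=r_{ji}\alpha_j,\qquad
u_i=\sum_{j\ne i}(r_{ji}-r_{ij})\alpha_j .
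\]
Then
\[
\widehat Gf=G_{N,r^T,q'}f+\sum_ix_i(u_i-u\cdot x)\partial_if
+2\,\nabla\log H\cdot A_{r^T}\nabla f
\]
is a diffusion operator. It is dual to $\Mor(N,r,q)$ with duality function
\[
D(x,k)=\frac1{H(x)}\prod_{i=1}^d\frac{x_i^{k_i}}{\Gamma(\alpha_i+k_i)}\;.
\]
\end{theorem}

\begin{proof}
The Moran model is irreducible, so $\pi>0$ and $H>0$ on $\Delta$. By Propositions
\ref{maxprinc} and \ref{adm}, $G_{N,r^T,q'}$ is a diffusion operator. The two
additional drift vectors lie in the space $V_x$ from the proof of Proposition
\ref{maxprinc}. They contribute nothing at a maximum, so $\widehat G$ is a diffusion
operator.

Apply \eqref{key} to $(r^T,q')$. Since $\sum_{i\ne j}k_ik_j(r_{ij}-r_{ji})=0$, we get
\[
G_{N,r^T,q'}\,g(\cdot,k)(x)=Lg(x,\cdot)(k)-(u\cdot k)\,g(x,k).
\]
Define
\[
M=G_{N,r^T,q'}+\sum_ix_i(u_i-u\cdot x)\partial_i+N\,u\cdot x .
\]
The last two terms together act on $g(\cdot,k)$ as multiplication by $u\cdot k$.
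Hence $Mg(\cdot,k)(x)=Lg(x,\cdot)(k)$, and summing against $\pi$ gives $MH=0$. By
the product rule, $\widehat Gf=H^{-1}M(Hf)$. Taking $f=g(\cdot,k)/H$ proves
\eqref{dual}.
\end{proof}

\subsection{Necessity of the conditions}

The converse results rest on one lemma.

\begin{lemma}\label{rigid}
Let $M=\sum A_{mn}(x)\partial_m\partial_n+\sum B_m(x)\partial_m+U(x)$ on
$\Delta^\circ$, with $A(x)$ positive semi-definite. Suppose that
\begin{equation}\label{hyp}
x^{-k}Mx^k=\sum_{i\ne j}\gamma_{ij}(k)\frac{x_j}{x_i}-\gamma_0(k),
\qquad x\in\Delta^\circ,\ k\in\Omega_N,
\end{equation}
where $\gamma_{ij}(k)=0$ if $k_i=0$. Then there are constants $b_{ij}\ge0$ and
$p_{ij}\in\R$ such that
\[
\gamma_{ij}(k)=k_i\big(b_{ij}(k_i-1)+p_{ij}\big).
\]
Moreover, $\gamma_0$ extends uniquely to a polynomial of degree at most two on
$\Pi=\{k\in\R^d:\sum_ik_i=N\}$, and its quadratic part $\gamma_0^{(2)}$ satisfies
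\begin{equation}\label{ineq}
\sum_{i\ne j}b_{ij}\frac{x_j}{x_i}\,y_i^2\ge\gamma_0^{(2)}(y),
\qquad x\in(0,\infty)^d,\ y\in V.
\end{equation}
\end{lemma}

\begin{proof}
A polynomial of degree at most two on $\Pi$ is determined by its values on
$\Omega_N$. Indeed, $\Omega_N$ contains $Ne_d$ plus every sum of at most two vectors
$e_i-e_d$. In the same way, such a polynomial on $\Pi\cap\{k_i=0\}$ is determined by
its values on $\Omega_N\cap\{k_i=0\}$.

For fixed $x$, the left side of \eqref{hyp} is a polynomial of degree at most two in
$k$, with quadratic part $\sum A_{mn}k_mk_n/(x_mx_n)$. The functions $1$ and
$x_j/x_i$, $i\ne j$, are linearly independent on $\Delta^\circ$. So we can solve
\eqref{hyp} for $\gamma_0$ and the $\gamma_{ij}$ by evaluating it at finitely many
points $x$, chosen independently of $k$. These functions therefore extend to
polynomials of degree at most two on $\Pi$. By the first paragraph, \eqref{hyp}
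holds on all of $\Pi$, and $\gamma_{ij}(k)=k_i\ell_{ij}(k)$ with $\ell_{ij}$ affine.

Let $\ell^0_{ij}$ be the linear part of $\ell_{ij}$. Replace $k$ by $k+ty$, with
$y\in V$, and compare the coefficients of $t^2$. This gives
\[
\sum_{i\ne j}y_i\,\ell^0_{ij}(y)\frac{x_j}{x_i}-\gamma_0^{(2)}(y)\ge0 ,
\]
first for $x\in\Delta^\circ$ and then, by homogeneity, for all $x\in(0,\infty)^d$.
Take $x_j=s$, $x_i=1/s$ and all other coordinates equal to one, divide by $s^2$, and
let $s\to\infty$. We find $y_i\ell^0_{ij}(y)\ge0$ on $V$. Hence $\ell^0_{ij}$
vanishes where $y_i=0$, and $\ell^0_{ij}(y)=b_{ij}y_i$ with $b_{ij}\ge0$. Both
claims follow.
\end{proof}

\begin{theorem}\label{converse}
Let $N\ge3$ and $r_{ij},q_{ij}>0$ for all $i\ne j$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Mor(N,r,q)$ is dual to some diffusion on $\Delta$ with a duality
function $D(x,k)=h(x)c(k)x^k$, where $h$ and $c$ are positive and
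$h\in C^2(\Delta)$.
\item[(b)] The matrix $r$ is admissible, and $q_{ij}=r_{ij}\alpha_j$ for some
$\alpha\in(0,\infty)^d$.
\end{enumerate}
If $d\ge3$, the function $c$ in (a) is necessarily proportional to
$\prod_i\kappa_i^{k_i}/\Gamma(\alpha_i+k_i)$ for some $\kappa\in(0,\infty)^d$.
\end{theorem}

\begin{proof}
Theorem \ref{nonrev} shows that (b) implies (a). For $d=2$, (b) always holds. So
assume (a), with generator $G$, and let $d\ge3$.

The operator $Mf=h^{-1}G(hf)$ satisfies \eqref{hyp} with
\[
\gamma_{ij}(k)=k_i(r_{ij}k_j+q_{ij})\frac{c(k-e_i+e_j)}{c(k)},\qquad
\gamma_0(k)=\sum_{i\ne j}k_i(r_{ij}k_j+q_{ij}).
\]
Lemma \ref{rigid}, with $k=l+e_i$, gives
\begin{equation}\label{ratio}
\frac{c(l+e_j)}{c(l+e_i)}=\frac{b_{ij}l_i+p_{ij}}{r_{ij}l_j+q_{ij}},
\qquad l\in\Omega_{N-1}.
\end{equation}
Taking $l_i=0$ shows that $p_{ij}>0$. Put $\beta_{ij}=r_{ij}/q_{ij}$. The product of
\eqref{ratio} for the pairs $(i,j)$ and $(j,i)$ equals one. As $d\ge3$, we can
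evaluate this product at $(l_i,l_j)=(0,0)$ and at $(1,0)$, and we get
$b_{ij}/p_{ij}=\beta_{ji}$. So the right side of \eqref{ratio} is a constant times
$(1+\beta_{ji}l_i)/(1+\beta_{ij}l_j)$.

For distinct $i,j,m$, multiply \eqref{ratio} over the pairs $(i,j)$, $(j,m)$ and
$(m,i)$. It follows that $\phi_i(l_i)\phi_j(l_j)\phi_m(l_m)$ does not depend on $l$,
where
\[
\phi_i(t)=\frac{1+\beta_{ji}t}{1+\beta_{mi}t},\qquad
\phi_j(t)=\frac{1+\beta_{mj}t}{1+\beta_{ij}t},\qquad
\phi_m(t)=\frac{1+\beta_{im}t}{1+\beta_{jm}t}.
\]
Comparing $(l_i,l_j,l_m)=(1,0,N-2)$ with $(0,1,N-2)$ gives $\phi_i(1)=\phi_j(1)$.
Comparing $(2,0,N-3)$ with $(1,1,N-3)$ then gives $\phi_i(2)=\phi_i(1)^2$, that is,
\[
\frac{1+2\beta_{ji}}{(1+\beta_{ji})^2}=\frac{1+2\beta_{mi}}{(1+\beta_{mi})^2}.
\]
The function $(1+2\beta)/(1+\beta)^2$ is strictly decreasing on $(0,\infty)$. Hence
$\beta_{ji}$ does not depend on $j$. Writing $\beta_{ji}=1/\alpha_i$, we have
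$q_{ij}=r_{ij}\alpha_j$ and $p_{ij}=b_{ij}\alpha_i$.

Now \eqref{ratio} reads
\[
\frac{c(l+e_j)}{c(l+e_i)}=\frac{b_{ij}}{r_{ij}}\cdot\frac{\alpha_i+l_i}{\alpha_j+l_j}.
\]
The positive numbers $b_{ij}/r_{ij}$ have product one around every cycle, so
$b_{ij}/r_{ij}=\kappa_j/\kappa_i$ for some positive $\kappa$. This determines $c$ as
stated. Finally $\gamma_0^{(2)}(y)=\sum_{i\ne j}r_{ij}y_iy_j$, so \eqref{ineq} says
that $\caQ_{r^T}\big((\kappa_ix_i)_i,y\big)\ge0$. Thus $r^T$ is admissible, and so
is $r$.
\end{proof}

In particular, for the neutral model and for fecundity selection, with positive
rates and $N\ge3$, a duality function of this type exists exactly when mutation is
parent-independent.

The lemma also shows that the rates \eqref{moran} are the only ones for which exact
sampling is possible, as long as individuals are replaced one at a time.

\begin{proposition}
Consider a chain on $\Omega_N$ whose only transitions are $k\to k-e_i+e_j$, at
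arbitrary rates $\rho_{ij}(k)$. It is an exact sample from a diffusion operator if
and only if it equals $\Mor(N,r,q)$ for some admissible $r$ and some $q$.
\end{proposition}

\begin{proof}
The relation $G\Lambda(\cdot,k)=\sum_l\Lambda(\cdot,l)L(l,k)$ has the form
\eqref{hyp}, with
\[
\gamma_{ij}(k)=\frac{k_i}{k_j+1}\,\rho_{ji}(k-e_i+e_j).
\]
By Lemma \ref{rigid}, $\rho_{ji}(l)=l_j(b_{ij}l_i+p_{ij})$ with $b_{ij}\ge0$. Taking
$l=Ne_j$ gives $p_{ij}\ge0$. So the chain is a Moran model, and Theorem
\ref{general} gives both directions.
\end{proof}

Next we show that the correction in \eqref{correction} cannot be dropped.

\begin{proposition}\label{nogo}
Let $q$ be arbitrary, and suppose that the $\sigma_j$ are not all equal. If the
classical generator \eqref{WF} is dual to a chain with finitely many states, and
every $D(\cdot,k)$ is a polynomial, then $D$ does not depend on $x$.
\end{proposition}

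\begin{proof}
Adding a constant to $\sigma$ does not change \eqref{WF}, so we may assume
$\sigma_d=0$. Use the coordinates $x_1,\dots,x_{d-1}$. If $f$ has degree $n\ge1$ and
top homogeneous part $f_n$, then the part of degree $n+1$ of $\mathcal L_{\sigma,q}f$
is $-n(\sigma\cdot x)f_n\ne0$. By \eqref{dual}, the span of the $D(\cdot,k)$ is
invariant under $\mathcal L_{\sigma,q}$. The maximal degree in this
finite-dimensional space must therefore be zero.
\end{proof}

\begin{remark}
The conditions in Theorem \ref{converse} come from requiring a diffusion on the
simplex. They disappear if complex values are allowed, in the spirit of \cite{gc}.
Let $W_1,\dots,W_d$ be independent complex Brownian motions with
$d\langle W_j,\overline W_j\rangle=dt$, and let
\[
dZ_i=Z_i\,dW_i+\sum_{j\ne i}(Z_j-Z_i)\big(r_{ij}\,d\overline W_j+q_{ij}\,dt\big).
\]
This linear equation has moments of all orders. By It\^o's formula, its generator
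acts on polynomials in $z$ as
$\sum_{i\ne j}(z_j-z_i)(r_{ij}z_j\partial_j+q_{ij})\partial_i$. On $z^k$ this agrees
with the action of \eqref{moran} in $k$. Hence $\E_z[Z_t^k]=\E_k[z^{K_t}]$ for all
$r$, $q$ and $N$.
\end{remark}

\subsection{Examples}

\begin{enumerate}
\item \emph{Heterozygosity for $d$ types.} In Corollary \ref{fec} take $\theta=0$,
$N=d$ and $k=(1,\dots,1)$. The Moran model leaves $k$ at rate $(d-1)\sum_jw_j$. From
then on a type is missing and $D$ vanishes. By \eqref{dualproc},
\[
\E_x\big[X_1(t)\cdots X_d(t)\big]=x_1\cdots x_d\;e^{-(d-1)t\sum_jw_j}.
\]
For $w_j=1/2$ this is the formula of \cite[Section 5.4]{cggr}.

\item \emph{Stationary law with parent-dependent mutation.} Let $r$ be admissible
and $q$ irreducible. The set of multinomial mixtures is compact and, by Theorem
\ref{general}, invariant. It therefore contains the stationary law of the Moran
model. In equilibrium, the types of the $N$ individuals, listed in random order, are
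thus conditionally independent with a common random law. In particular, for the
types $Y_1,Y_2$ of two of them and every function $f$,
\[
\mathrm{Cov}\big(f(Y_1),f(Y_2)\big)\ge0 .
\]

\item \emph{General type spaces.} Let $E$ be a compact metric space and let
$r:E^2\to[0,\infty)$ be continuous, with an admissible restriction to every finite
set. Let $N$ particles move as independent copies of a Feller process on $E$. In
addition, for each ordered pair of particles at positions $(y,z)$, the first jumps
to $z$ at rate $r(y,z)$. The choice $r(y,z)=v(y)$ gives the Fleming-Viot particle
system with killing rate $(N-1)v$. This dynamics preserves the set $\mathcal M$ of
mixtures of product laws $\mu^{\otimes N}$.

To prove this, note that $\mathcal M$ is weakly compact and is the closed convex
hull of the $\mu^{\otimes N}$ with $\mu$ finitely supported. The motion and the jump
part each define a Feller semigroup, which acts affinely and continuously on laws.
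The motion maps $\mu^{\otimes N}$ to a law of the same form. For finitely supported
$\mu$, the jump part maps $\mu^{\otimes N}$ into $\mathcal M$ by Theorem
\ref{general}, because an exchangeable law is determined by the law of the type
counts. So both semigroups preserve $\mathcal M$. The jump generator is bounded, and
the Trotter product formula gives the claim.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bcd} E. Baake, F. Cordero, H. Dopmeyer, Genealogical structures under
interactive neutral reproduction: factorial moment duality via a Frankenstein
process. arXiv:2605.02499 (2026).

\bibitem{beg} A. D. Barbour, S. N. Ethier, R. C. Griffiths, A transition function
expansion for a diffusion model with selection. Ann. Appl. Probab. 10 (2000),
123--162.

\bibitem{ccf} G. Carinci, F. Casini, C. Franceschini, Duality for a boundary driven
asymmetric model of energy transport. arXiv:2309.17349 (2023).

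\bibitem{cggr} G. Carinci, C. Giardin\`a, C. Giberti, F. Redig, Dualities in
population genetics: a fresh look with new dualities. Stochastic Process. Appl. 125
(2015), 941--969.

\bibitem{ccd} I. Carusotto, Y. Castin, J. Dalibard, $N$-boson time-dependent
problem: a reformulation with stochastic wave functions. Phys. Rev. A 63 (2001),
023606.

\bibitem{chs} F. Cordero, S. Hummel, E. Schertzer, General selection models:
Bernstein duality and minimal ancestral structures. Ann. Appl. Probab. 32 (2022),
1499--1556.

\bibitem{eg} A. M. Etheridge, R. C. Griffiths, A coalescent dual process in a Moran
model with genic selection. Theor. Popul. Biol. 75 (2009), 320--330.

\bibitem{ek} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes: Characterization and
Convergence}. Wiley, New York (1986).

\bibitem{gc} C. W. Gardiner, S. Chaturvedi, The Poisson representation. I. A new
technique for chemical master equations. J. Stat. Phys. 17 (1977), 429--468.

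\bibitem{gkrv} C. Giardin\`a, J. Kurchan, F. Redig, K. Vafayi, Duality and hidden
symmetries in interacting particle systems. J. Stat. Phys. 135 (2009), 25--55.

\bibitem{gillespie} J. H. Gillespie, Natural selection for within-generation
variance in offspring number. Genetics 76 (1974), 601--606.

\bibitem{hv} B. Houchmandzadeh, M. Vallade, Alternative to the diffusion equation in
population genetics. Phys. Rev. E 82 (2010), 051913.

\bibitem{hummel} S. Hummel, Multi-type $\Lambda$-Wright--Fisher processes with
polynomial drift: Bernstein duality, long-term behaviour, and simulation of moments.
arXiv:2610.14831 (2026).

\bibitem{kppr} G. Kon Kam King, A. Pandolfi, M. Piretto, M. Ruggiero, Approximate
filtering via discrete dual processes. arXiv:2310.00599 (2023).

\bibitem{kn} S. M. Krone, C. Neuhauser, Ancestral processes with selection. Theor.
Popul. Biol. 51 (1997), 210--237.

\bibitem{rs} F. Redig, F. Sau, Factorized duality, stationary product measures and
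generating functions. J. Stat. Phys. 172 (2018), 980--1008.

\bibitem{sjr} J. Sant, P. A. Jenkins, M. Ruggiero, A tractable transition function
for the Wright--Fisher diffusion with selection via gamma duality. arXiv:2611.08623
(2026).

\bibitem{sv} H. Schneider, M. Vidyasagar, Cross-positive matrices. SIAM J. Numer.
Anal. 7 (1970), 508--519.

\bibitem{ssv} A. Sturm, J. M. Swart, F. V\"ollering, The algebraic approach to
duality: an introduction. arXiv:1802.07150 (2018).

\bibitem{tz} O. Taussky, H. Zassenhaus, On the similarity transformation between a
matrix and its transpose. Pacific J. Math. 9 (1959), 893--896.

\bibitem{turbiner} A. V. Turbiner, Quasi-exactly-solvable problems and $sl(2)$
algebra. Comm. Math. Phys. 118 (1988), 467--474.

\end{thebibliography}
\end{document}
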